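\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,tikz}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newenvironment{remark}{\medskip\noindent{\bf Remark}\hspace*{1em}}{\medskip}
\newcommand{\sref}[1]{\S~\ref{sec:#1}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ov}{\overline}

\begin{document}

\title{Trees and Matchings, One Edge at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the generalized Temperley bijection of Kenyon,
Propp, and Wilson, which relates the weighted directed spanning trees of a
plane graph to the perfect matchings of an associated graph. An edge that
touches both the root vertex and the root face can be matched in at most two
ways. One way contracts the edge and the other deletes it, so the matchings
obey the same recursion as the trees. The injection that survives when the
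two roots do not touch follows by contracting a tree. The proof uses neither
dual trees nor Euler's formula, and needs no argument to exclude cycles.
\end{abstract}

\section{Introduction}

\citet{temperley} discovered that the spanning trees of a rectangular grid
can be encoded as perfect matchings of a grid twice as fine with one corner
missing. The encoding works for every connected plane graph; see
\citet[problem 4.30]{lovasz} and \citet{bp}. In knot theory it appears as
the correspondence between states and trees of \citet{kauffman}.
\citet{kpw} proved it for directed weighted graphs, and showed that one
still has an injection when the root vertex is not on the root face.
Here we give a simpler proof of their theorem, including this last case.

The usual proof has two independent halves. To turn a tree into a matching,
one invokes the theorem that the edges outside a spanning tree are dual to a
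spanning tree of the dual graph. To turn a matching into a tree, one
supposes that the edges selected by the matching contain a cycle, and studies
the part of the graph that the cycle cuts off from the roots. \citet{kpw}
apply Euler's formula to this part and find that it has an odd number of
nodes to be matched; \citet{cy} make a similar count. Alternatively one can
find a dual cycle in this part, then a primal cycle beyond the dual one, and
so on forever, as in \citet[\S~3]{tian}. There is also an approach through
determinants \citep{cohen}.

We replace both halves by a single induction, each step of which looks at
one edge. Beyond the definitions, it uses only the effect on the faces of a
plane graph of deleting or contracting that edge. The theorem on dual trees
and Euler's formula, which the usual proof takes as input, come out as
by-products.

The ingredients of the induction are old. The deletion--contraction
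recursion for spanning trees is classical (see e.g.\ \citet{bsst}), and
knot theorists know its two operations as the two smoothings of a crossing
\citep{thistlethwaite}. Removing the edge next to the root is Tutte's way of
decomposing planar maps, and taking the edges in the order in which one meets
them from the root is close to the tour of a spanning tree used by
\citet{bernardi}. That the matching graph has nodes of degree two beside
the roots was noted by \citet{ct} in their Periphery Proposition. Our
contribution is the observation that branching at such a node proves the
whole theorem; we do not know of an earlier proof along these lines.

In \sref{bijection} we state and prove the theorem. In \sref{examples} we
illustrate its two cases, and in \sref{dual} we recover the dual tree and
Euler's formula.

\section{The Bijection}\label{sec:bijection}

Let $G$ be a finite connected graph drawn in the plane, possibly with loops
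and multiple edges. Each edge has two {\bf ends}, each at a vertex, and two
{\bf sides}, each in a face (the unbounded face included). An edge can be
directed away from either end, and each of its two directions has a
nonnegative weight. For a one-way edge we give the missing direction weight
zero; see also the remark after the proof.

Fix a {\bf root vertex} $v^*$ and a {\bf root face} $f^*$. They are
{\bf incident} if $v^*$ lies on the boundary of $f^*$. By a {\bf tree} of
$G$ we mean a spanning tree with every edge directed towards $v^*$. Its
{\bf weight} is the product of the weights of these directed edges.

The graph $\cH(G)$ has a {\bf node} $\ov{x}$ for every vertex, edge, and face
$x$ of $G$. Each edge $e$ contributes four {\bf links}. Two
{\bf vertex-links} join $\ov e$ to the nodes of the vertices at its ends, and
two {\bf face-links} join $\ov e$ to the nodes of the faces on its sides.
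We identify the vertex-link at an end of $e$ with the edge $e$ directed away
from that end, and give it the same weight. Face-links have weight $1$.
Removing the two roots, with their links, leaves
$$\cH^*(G)=\cH(G)-\ov{v^*}-\ov{f^*},$$
the graph that \citet{kpw} call $\cH(v^*,f^*)$. By a {\bf matching} we
mean a perfect matching, that is, a set of links covering each node exactly
once. Its {\bf weight} is the product of the weights of its links.

For a matching $M$ of $\cH^*(G)$, let $T(M)$ be its set of vertex-links,
read as directed edges of $G$. Since face-links have weight $1$, the weights
of $M$ and $T(M)$ are equal, and we need not think about weights again.

\begin{theorem}[Kenyon, Propp, and Wilson]\label{thm:main}
\
\begin{itemize}
\item[(a)] If $v^*$ and $f^*$ are incident, then $M\mapsto T(M)$ is a
weight-preserving bijection from the matchings of $\cH^*(G)$ to the trees
of $G$.
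\item[(b)] For any $v^*$ and $f^*$, each tree $T$ of $G$ equals $T(M)$ for
exactly one matching $M$ of $\cH^*(G)$. Thus $T\mapsto M$ is a
weight-preserving injection from trees to matchings.
\end{itemize}
\end{theorem}

We recall the two standard ways of removing an edge $e$ from a connected
plane graph \citep[\S~10.2]{bm}. A {\bf bridge} is an edge that lies on no
cycle.
\begin{itemize}
\item The ends of $e$ are at different vertices exactly when $e$ is not a
loop. In that case we may {\bf contract} $e$, by shrinking it to a point.
This gives a connected plane graph $G/e$ in which those two vertices are
merged.
\item The sides of $e$ are in different faces exactly when $e$ is not a
bridge. In that case we may {\bf delete} $e$, by erasing it. This gives a
connected plane graph $G\setminus e$ in which those two faces are merged.
\end{itemize}
Apart from the stated merger, every other edge keeps the vertices at its ends
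and the faces on its sides. (To check the criterion for bridges, note that a
cycle through $e$ separates the sides of $e$, by the Jordan curve theorem.
Conversely, suppose a face $f$ is on just one side of $e$. Walking around a
vertex, we enter $f$ as often as we leave it. So the edges with $f$ on just
one side form a subgraph with even degrees, and each of them lies on a cycle.)

\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=1.15]
\node (e)  at (0,0)    {$\ov e$};
\node (vs) at (-1.8,0) {$\ov{v^*}$};
\node (v)  at (1.8,0)  {$\ov v$};
\node (fs) at (0,-1.3) {$\ov{f^*}$};
\node (f)  at (0,1.3)  {$\ov f$};
\draw[dotted,thick] (e)--(vs);
\draw[dotted,thick] (e)--(fs);
\draw[very thick] (e)--node[below]{\footnotesize contract}(v);
\draw[very thick] (e)--node[left]{\footnotesize delete}(f);
\end{tikzpicture}
\caption{The links of an edge that touches both roots. The dotted links are
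absent from $\cH^*(G)$.}
\label{fig:edge}
\end{figure}

\medskip
{\sc Proof of theorem:}
We prove (a) by induction on the number of edges. If there are none, then
$\cH^*(G)$ is empty, and the empty matching corresponds to the empty tree.

Otherwise $f^*$ fills one of the angles at $v^*$, and an edge $e$ bordering
this angle has an end at $v^*$ and a side in $f^*$. Let $v$ be the vertex at
its other end, and $f$ the face on its other side (Figure~\ref{fig:edge}).
Every matching pairs $\ov e$ with either $\ov v$ or $\ov f$. When we
contract or delete $e$, we let the merged vertex or face be the new root.
The roots then remain incident, so the induction hypothesis applies.

{\it The matchings that pair $\ov e$ with $\ov v$ correspond to the trees
that contain $e$.} If $e$ is a loop, then $v=v^*$ and there are none of
either. If not, then contracting $e$ absorbs $v$ into the root vertex, so
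$$\cH^*(G)-\ov e-\ov v=\cH^*(G/e).$$
The matchings in question are therefore the matchings of $\cH^*(G/e)$ with
the link $\ov v\,\ov e$ added. The trees in question are the trees of $G/e$
with $e$ added, directed from $v$ to $v^*$. The added link is this directed
edge, so by induction $M\mapsto T(M)$ is a bijection between the two sets.

{\it The matchings that pair $\ov e$ with $\ov f$ correspond to the trees
that avoid $e$.} If $e$ is a bridge, then $f=f^*$ and there are none of
either. If not, then deleting $e$ absorbs $f$ into the root face, so
$$\cH^*(G)-\ov e-\ov f=\cH^*(G\setminus e).$$
The matchings in question are therefore the matchings of
$\cH^*(G\setminus e)$ with the link $\ov f\,\ov e$ added. The trees in
question are the trees of $G\setminus e$. The added link contributes nothing
to $T(M)$, so by induction we again have a bijection. This proves (a).

For (b), let $T$ be a tree. Its links are disjoint, and they cover the
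vertex-nodes of $\cH^*(G)$ and the nodes of the edges of $T$. Contract the
edges of $T$ one by one, to get a plane graph $G/T$ with a single vertex.
What remains to be matched is exactly $\cH^*(G/T)$, which has only
face-links. The vertex of $G/T$ is incident with every face, and $G/T$ has
just one tree, the empty one. By (a), there is exactly one way to complete
the matching.
\hfill$\square$

\begin{remark}
The theorem does not depend on our two conventions about links. First,
since the directed edges of the tree are the vertex-links of the matching, we
may forbid the missing direction of a one-way edge and omit its link, rather
than give it weight zero. Second, we gave each loop two parallel
vertex-links and each bridge two parallel face-links. A tree contains no
loop and every bridge, so its matching uses none of these links, and each
parallel pair may be replaced by a single link.
\end{remark}

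\section{Two Examples}\label{sec:examples}

Let $G$ be a cycle of length $n\geq 2$, with $f^*$ the outer face, and let
$e$ be an edge at $v^*$. If $\ov e$ is paired with the inner face, we are
left with a path, whose edges are all bridges, and the rest of the matching
is forced. If $\ov e$ is paired with a vertex, we are left with a cycle of
length $n-1$. A single loop has one matching, so the cycle has $n$, one for
each edge that a tree can omit. When $n=4$ these are the four domino tilings
of the $3\times3$ board with a corner missing, and the induction starts by
asking which way the domino lies on a square next to that corner.

Now let $G$ be a triangle with a pendant edge attached on the outside. Take
$v^*$ to be the free end of this edge and $f^*$ to be the inside of the
triangle. No edge touches both roots, so the induction cannot start. By
part (b) the three trees still extend uniquely to matchings. But one can
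also pair each vertex of the triangle with the next edge clockwise, and the
pendant edge with the outer face. So the injection in (b) need not be onto.

\section{Dual Trees and Euler's Formula}\label{sec:dual}

Let $V$, $E$, and $F$ be the sets of vertices, edges, and faces of $G$.
Since $G$ has a tree, $\cH^*(G)$ has a matching. This pairs the edges with
the non-root vertices and faces, so
$$|E|=(|V|-1)+(|F|-1),$$
which is Euler's formula.

To see the dual tree, run the induction on the graph $G/T$ of part (b). All
of its edges are loops, so every step is a deletion. The step pairs a new
face $f$ with an edge $e\notin T$ whose other side lies in $f^*$ or in a face
absorbed earlier. Draw an arrow from $f$ across $e$ to that face. In the end
each non-root face has one outgoing arrow, which leads to an earlier face,
and each edge outside $T$ has been crossed once. The edges outside $T$ are
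thus dual to a spanning tree of the dual graph, and the face-links of the
matching direct this tree towards $f^*$. This is the description from which
\citet{kpw} start, so the map in Theorem~\ref{thm:main} is the same as
theirs.

\end{document}
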